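# Van Hove Singularity and p-Wave Pair Breaking beyond the Coherent Potential Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak coupling critical temperature $T_C$ of a p-wave superconductor on the square lattice, with site energies uniformly distributed over a width $\delta$. The average over disorder is performed without approximation, and all error bounds are uniform as the Fermi energy crosses the van Hove singularity. We prove that $T_C$ versus residual resistivity follows the Abrikosov–Gorkov curve even at the singularity, where the resistivity scales as $\delta^2\ln(1/\delta)$. As a consequence, disorder turns the van Hove maximum of $T_C$ into a dip, whose limiting shape we find explicitly.

## I. Introduction

The layered oxide Sr$_2$RuO$_4$ superconducts below about 1.5 K, and very little nonmagnetic disorder is needed to suppress the transition [1]. One of its bands has a saddle point near the Fermi energy, and strain that brings the two together more than doubles $T_C$ [2]. Doping can also move the Fermi energy, but at the price of extra scattering. Litak, Annett and Györffy [3] studied this competition numerically for p-wave pairing, using the Coherent Potential Approximation (CPA). At the van Hove filling they found an upturn in $T_C$ at small resistivity $\rho$, and they suggested that doping could raise $T_C$.

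Later CPA work reduced the gap equation to the Abrikosov–Gorkov form [4] and observed that $T_C$ degrades rapidly near the singularity [5]. A modified pair breaking formula has also been proposed [6]. A scattering rate of order $\delta^2\ln(1/\delta)$ at a saddle point is known from the self-consistent Born approximation [7]. These treatments omit crossed diagrams. The omission is delicate at half filling, where the density of states diverges and the Fermi surface is flat and nested [8].

Rigorous weak disorder theory goes back to Refs. [9]. The closest result on the square lattice is that of Black, Drogin and Hernández [10], who control one and two particle Green's functions for Gaussian disorder. Their theorems exclude the van Hove energy.

Here we treat the disorder of Ref. [3] exactly, at that energy and uniformly around it. We follow Ref. [10] in combining self-consistent equations with a Poincaré inequality and an $\ell^4$ bound on the Green's function. At the singularity, however, our small parameter is only $1/\ln(1/\delta)$, so estimates that lose logarithms are of no use. Lemmas 1 and 2 supply estimates without such losses. The resulting statements about $T_C$ and $\rho$ are Theorems 2 and 3.

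## II. The Model

The Hamiltonian is that of Ref. [3]:

$$
H=\sum_{ij\sigma}t_{ij}c^\dagger_{i\sigma}c_{j\sigma}+\frac12\sum_{ij}U_{ij}\hat n_i\hat n_j-\sum_i(\mu-V_i)\hat n_i . \tag{1}
$$

Hopping and the attraction $U<0$ connect nearest neighbours of the infinite square lattice. We set $t=k_B=1$, so that $\epsilon_k=-2(\cos k_x+\cos k_y)$. The $V_i$ are independent and uniform on $[-\delta/2,\delta/2]$. The van Hove filling $n=1$ corresponds to $\mu=0$, and we allow all $|\mu|\le3$. Put

$$
w=\delta^2/12,\qquad L=\ln(1/\delta).
$$

We write $\langle\cdot\rangle$ for the disorder average, $[X]_p=\langle|X|^p\rangle^{1/p}$ for moments, $\|\cdot\|_p$ for lattice $\ell^p$ norms, and $\int_k$ for the normalised Brillouin zone integral. The positive constants $C$ and $c$ may change from line to line.

As in Ref. [3], the interaction is treated in the Gorkov mean field approximation, with the pairing potential replaced by its average, proportional to $\sin k_x$. We make no further approximation.

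Let $\hat h=\hat h_0+V$ be the one electron Hamiltonian and $G(z)=(\hat h-z)^{-1}$. Let $v$ be the velocity operator, with symbol $v_k=2\sin k_x$. Since $v_k$ is also the p-wave form factor, both $T_C$ and $\rho$ are governed by

$$
K(\omega)=\big\langle (vGvG^\dagger)_{00}\big\rangle,\qquad G=G(\mu+i\omega). \tag{2}
$$

**The clean band.** The function $g_0(z)=\int_k(\epsilon_k-z)^{-1}$ is a complete elliptic integral, with logarithmic singularities at $0$ and $\pm4$. In the upper half plane,

$$
|g_0(z)|\le C\ln(e+1/\mathrm{Im}\,z). \tag{3}
$$

For $|\mathrm{Re}\,z|\le7/2$ and $0<\mathrm{Im}\,z\le1$,

$$
|g_0'(z)|\le \frac C{|z|},\qquad c\le\mathrm{Im}\,g_0(z)=\frac1{2\pi}\ln\frac1{|z|}+O(1). \tag{4}
$$

We define the scattering rate by

$$
\Gamma=w\,\mathrm{Im}\,g_0(\mu+i\delta^2)=\frac{\delta^2}{24\pi}\Big[\ln\frac1{|\mu|+\delta^2}+O(1)\Big]. \tag{5}
$$

Let $N(E)$ be the clean density of states, and $\Phi(E)$ the same density weighted by $v_k^2$. Integration by parts in $k_x$ gives $\Phi'(E)=-EN(E)/2$. Thus $\Phi$ is bounded and Lipschitz, it is positive for $|E|<4$, and

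$$
\Phi(E)=\frac4{\pi^2}-O\big(E^2\ln(1/|E|)\big),\qquad E\to0 . \tag{6}
$$

The density of states weighted by $|v_k|$ is also bounded, as one sees by changing variable from $k_x$ to $\epsilon_k$.

**Four exact tools.** Let $\omega=\mathrm{Im}\,z>0$ and $Y_j=\mathrm{Im}\,G_{jj}$. The matrix $G$ is symmetric, its entries decay exponentially, and $\partial G_{il}/\partial V_j=-G_{ij}G_{jl}$. The Ward identity $\mathrm{Im}\,G=\omega GG^\dagger$ gives

$$
\sum_j|G_{0j}|^2=Y_0/\omega . \tag{7}
$$

For a translation covariant array $A_{ij}$, stationarity gives

$$
\Big\langle\sum_jA_{0j}\Big\rangle=\Big\langle\sum_jA_{j0}\Big\rangle . \tag{8}
$$

Two integrations by parts against the uniform distribution give

$$
\langle V_0F\rangle=w\langle\partial_0F\rangle+\langle\tau\,\partial_0^2F\rangle,\qquad \tau=\tfrac16V_0\big(V_0^2-\tfrac{\delta^2}4\big), \tag{9}
$$

where $\partial_j=\partial/\partial V_j$ and $|\tau|\le\delta^3$.

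Finally, for $p\ge1$ and $|\nabla F|^2=\sum_j|\partial_jF|^2$,

$$
[F-\langle F\rangle]_p\le C\sqrt p\;\delta\,\big[\,|\nabla F|\,\big]_p . \tag{10}
$$

For independent standard Gaussians, and without the factor $\delta$, this is Pisier's inequality [11]. It implies Eq. 10 because $V_j$ is a $\delta$-Lipschitz function of a Gaussian. Infinitely many sites are handled by conditioning on a finite box and using martingale convergence.

## III. Exact Average over Disorder

**Theorem 1.** *Fix $a>0$. For sufficiently small $\delta$, all $|\mu|\le3$ and all $a\Gamma\le\omega\le\delta^{1/4}$,*

$$
\Big|K(\omega)-\frac{\pi\Phi(\mu)}{\omega+\Gamma}\Big|\le C\Big(L^{-1/12}\,\frac{\Gamma^{1/2}}{\omega^{3/2}}+\frac1{\omega^{1/2}}\Big), \tag{11}
$$

$$
\big|\langle(vGvG)_{00}\rangle\big|\le C\omega^{-1/2}, \tag{12}
$$

*where $C$ depends only on $a$.*

The proof occupies the rest of this section.

### A. Waves in a thin energy shell

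**Lemma 1.** *Let $|E|\le3$ and $h>0$. If the Fourier transform $\hat f$ is supported in $S=\{k:|\epsilon_k-E|\le h\}$, then*

$$
\|f\|_4^4\le Ch\,\min\big(1,\;h^{1/32}/|E|\big)\,\|f\|_2^4 . \tag{13}
$$

At $E=0$ the area of $S$ is of order $h\ln(1/h)$, so Eq. 13 gains a logarithm over the area bound. The proof adapts the classical Littlewood–Paley and convolution arguments for fourth powers.

*Proof. (i) The bound $Ch$.* By the triangle inequality we may treat the four quarters of the $k_x$ circle separately. We take $0<k_x\le\pi/2$. The other quarters are the same, with $k_x$ measured from the nearer of $0$ and $\pi$.

Let $S_l$ be the part of $S$ with $2^{-l-1}<2k_x/\pi\le2^{-l}$, where $l\ge0$. There $\sin k_x\ge c2^{-l}$, and $x=\cos k_x$ lies in an interval $J$ of length at most $C4^{-l}$. In the variables $x$ and $r=\cos k_x+\cos k_y$,

$$
|S_l|\le C2^l\int_{|r+E/2|\le h/2}dr\int_J\frac{dx}{\sqrt{1-(r-x)^2}}\le C2^lh|J|^{1/2}\le Ch ,
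$$

where we integrate only where the root is real. Let $f_l$ be the part of $f$ with momenta in $S_l$. The Hausdorff–Young and Hölder inequalities give $\|f_l\|_4^4\le Ch\|f_l\|_2^4$.

Let $\beta\le1$ be the best constant in $\|f\|_4^4\le\beta\|f\|_2^4$ on this quarter of $S$. Write

$$
f^2=\sum_lf_l\tilde f_l,\qquad \tilde f_l=f_l+2\sum_{l'>l}f_{l'} .
$$

The $l$-th product has momenta in $2^{-l-1}<2k_x/\pi\le2^{-l+1}$, and these intervals overlap at most twice. Hence

$$
\|f\|_4^4\le2\sum_l\|f_l\|_4^2\|\tilde f_l\|_4^2\le C(h\beta)^{1/2}\|f\|_2^4 .
$$

Thus $\beta\le C(h\beta)^{1/2}$, which means $\beta\le Ch$.

*(ii) The bound $Ch^{33/32}/|E|$.* By (i) we may assume $h\le\min(|E|,1)/2$. Shifting $k$ by $(\pi,\pi)$ if necessary, we may also assume $r_0=-E/2>0$.

Let $A(q)=|S\cap(q-S)|$. The Cauchy–Schwarz inequality bounds $|\hat f*\hat f(q)|^2$ both by $\|f\|_2^4$ and by $A(q)\,(|\hat f|^2*|\hat f|^2)(q)$. So for any set $\mathcal B$,

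$$
\|f\|_4^4=\int_q|\hat f*\hat f|^2\le\Big(|\mathcal B|+\sup_{q\notin\mathcal B}A(q)\Big)\|f\|_2^4 .
$$

For $q\in[-\pi,\pi]^2$ put $s_i=\sin(q_i/2)$, $c_i=\cos(q_i/2)$ and $s=\max|s_i|$. Choose $\mathcal B=\{s\le h^{3/4}\}$, so that $|\mathcal B|\le Ch^{3/2}$.

Let $q\notin\mathcal B$, and by symmetry let $s=|s_2|$. If $k=q/2+p$ lies in $S\cap(q-S)$, adding and subtracting the two shell conditions gives

$$
c_1\cos p_1+c_2\cos p_2=r_0+O(h),\qquad s_1\sin p_1+s_2\sin p_2=O(h).
$$

Insert these in $s_2^2c_2^2(\cos^2p_2+\sin^2p_2-1)=0$. With $x=\cos p_1$ and $D=s_2^2-s_1^2$, the result is

$$
\big|Dx^2-2s^2c_1r_0\,x+s^2r_0^2-c_2^2D\big|\le Csh .
$$

Either the leading or the constant coefficient has modulus at least $s^2r_0^2/2$. A quadratic whose largest coefficient has modulus $\alpha$ is bounded by $\eta$ on a subset of $[-1,1]$ of measure at most $C(\eta/\alpha)^{1/2}$ (the Remez inequality). Therefore $x$ is confined to a set of measure $Ch^{1/8}/r_0$, and $k_x$ to a set $I$ with $|I|\le Ch^{1/16}r_0^{-1/2}$.

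For $|r-r_0|\le h/2$ we have $r_0/2\le r\le7/4$. Define $k_0\in(0,\pi)$ by $\cos k_0=r-1$, so that $\sin k_0\ge c\,r_0^{1/2}$. Then

$$
|1-(r-\cos k_x)^2|=(1+r-\cos k_x)\,|\cos k_x-\cos k_0|\ge c\,r_0^{3/2}\,\big||k_x|-k_0\big| .
$$

Integrating the inverse square root over $k_x\in I$ and over $r$ gives

$$
A(q)\le Ch\,r_0^{-3/4}|I|^{1/2}\le Ch^{33/32}/r_0 .\qquad\blacksquare
$$

### B. The averaged Green's function

Let $z=E+i\omega$ be arbitrary in the upper half plane. Put $\psi_j=G_{0j}$ and define

$$
\bar G(k)=\langle\hat\psi(k)\rangle,\qquad y(k)=[\hat\psi(k)]_2,\qquad g=\langle G_{00}\rangle,
$$

$$
\Sigma=wg,\qquad M(k)=(\epsilon_k-z-\Sigma)^{-1}.
$$

Equation 9 gives $\langle V_0\psi_j\rangle=-\langle u\psi_j\rangle$, where $u=wG_{00}-2\tau G_{00}^2$. Averaging row $0$ of $(\hat h-z)G=1$, we obtain

$$
\bar G(k)=M(k)\big(1+\langle(u-\Sigma)\hat\psi(k)\rangle\big). \tag{14}
$$

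Let $d=[u-\Sigma]_2$. The Ward identity reads $\mathrm{Im}\,\bar G=\omega y^2$, so Eq. 14 implies

$$
\omega y^2\le(\omega+\mathrm{Im}\,\Sigma)|M|^2+d|M|y .
$$

Solving this quadratic inequality gives, for every $k$,

$$
y\le B|M|,\qquad|\bar G-M|\le Bd|M|^2,\qquad B=\Big(1+\frac{\mathrm{Im}\,\Sigma}\omega\Big)^{1/2}+\frac d\omega . \tag{15}
$$

Since $\int_k|M|^2\le|g_0(z+\Sigma)|/\omega$, it follows that

$$
|g-g_0(z+\Sigma)|\le\frac{Bd}\omega\,|g_0(z+\Sigma)| . \tag{16}
$$

### C. Moments of the local density of states

Define

$$
m_p(\omega)=\sup_E\,[Y_0(E+i\omega)]_p,\qquad\kappa=wL/\omega .
$$

The Poisson formula shows that $m_p(\omega)$ is nonincreasing. The spectral representation shows that $\omega m_p(\omega)$ is nondecreasing.

**Lemma 2.** *For small $\delta$, all $p\ge1$ and all $\omega>0$, we have $m_p(\omega)\le C_pL(1+\kappa)$.*

*Proof.* We first bound fluctuations. We have $\partial_jY_0=-2\,\mathrm{Re}\,G_{0j}\,\mathrm{Im}\,G_{0j}$, and positivity of $\mathrm{Im}\,G$ gives $(\mathrm{Im}\,G_{0j})^2\le Y_0Y_j$. Thus

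$$
|\nabla Y_0|^2\le4Y_0\sum_j|G_{0j}|^2Y_j .
$$

For $p\ge2$, Jensen's inequality and Eq. 7 give

$$
|\nabla Y_0|^p\le2^p\omega^{1-p/2}\sum_j|G_{0j}|^2\,Y_0^{p-1}Y_j^{p/2}.
$$

Bound $Y_0^{p-1}Y_j^{p/2}$ by $Y_0^{3p/2-1}+Y_j^{3p/2-1}$ and use Eqs. 7 and 8. This gives

$$
\langle|\nabla Y_0|^p\rangle\le2^{p+1}\omega^{-p/2}\langle Y_0^{3p/2}\rangle .
$$

Put $F=G_{00}-g$. By Eq. 10, the bound

$$
[F]_p\le C\,(pw/\omega)^{1/2}\,m_{3p/2}(\omega)^{3/2} \tag{17}
$$

holds with $\mathrm{Im}\,F$ in place of $F$. To obtain it for $F$ itself, use analyticity:

$$
F'(z)=\frac{i}{\pi r}\int_0^{2\pi}\mathrm{Im}\,F(z+re^{i\theta})\,e^{-i\theta}d\theta .
$$

Take $z=E+i\eta$ and $r=\eta/2$, with $\eta\ge\omega$. The two monotonicity properties give

$$
[F'(E+i\eta)]_p\le C(pw)^{1/2}\eta^{-3/2}m_{3p/2}(\omega)^{3/2}.
$$

Since $F$ vanishes at infinity, integration over $\eta\ge\omega$ proves Eq. 17.

Next, $|dG_{00}/dz|\le Y_0/\mathrm{Im}\,z$. Integrating down from $\mathrm{Im}\,z=1$ gives $[G_{00}]_4\le1+3Lm_4(\omega)$ for $\delta^3\le\omega\le1$. In that range,

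$$
d\le w[F]_2+Cw\delta\,(1+Lm_4(\omega))^2 . \tag{18}
$$

We now descend in $\omega$ while lowering the order of the moment, a device used for Wigner matrices in Ref. [12]. By Eq. 3, choose $C_0$ such that $|g_0|\le C_0L$ for $\mathrm{Im}\,z\ge\delta^2$. Set

$$
A_0=4C_0+1,\qquad\omega^{(l)}=4^lRwL,\qquad p_l=2^{l+2},
$$

where $R\ge12$ is a large constant. We claim that $m_{p_l}(\omega^{(l)})\le A_0L$ for all $l\ge0$.

The claim is trivial when $\omega^{(l)}\ge1$. Suppose it holds for $l+1$, and take $\omega=\omega^{(l)}<1$. Monotonicity gives $m_{2p_l}(\omega)\le4A_0L$. Since $p_l\kappa\le4/R$, Eq. 17 gives

$$
[F]_{p_l}\le CR^{-1/2}A_0^{3/2}L\le L
$$

for $R$ large. For $R$ large and $\delta$ small we also have $\mathrm{Im}\,\Sigma/\omega\le4A_0/R\le1$ and, by Eq. 18, $d/\omega\le1$.

Hence $B\le3$, and Eq. 16 gives $|g|\le4C_0L$. Therefore $[Y_0]_{p_l}\le|g|+[F]_{p_l}\le A_0L$, which proves the claim. The lemma follows by choosing $p_l\ge p$ and using monotonicity once more. $\blacksquare$

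### D. The scattering rate

From now on $z=\mu+i\omega$, with $\omega$ as in Theorem 1. We treat two regions together.

- **Inner region, $|\mu|\le\delta^{1/256}$.** Put $\vartheta=1/L$, and let $X\lesssim X'$ mean $X\le CX'$. Here $\Gamma\ge cwL$.
- **Outer region, $|\mu|>\delta^{1/256}$.** Put $\vartheta=\delta^{1/256}$, and let $X\lesssim X'$ mean $X\le CL^CX'$. Here $\Gamma\ge cw$.

In both regions $\kappa\lesssim1$, so Lemma 2 gives $m_p\lesssim L$ for each fixed $p$. Equations 17 and 18 give $[F]_4\lesssim\kappa^{1/2}L$ and $d\lesssim\omega$, and hence $B\lesssim1$. Equation 16 then gives $|g|\lesssim L$ and $|\Sigma|\lesssim\omega$. By Eq. 15,

$$
y(k)\lesssim|M(k)|\lesssim\frac1{|\epsilon_k-\mu|+\omega}. \tag{19}
$$

Let $h_l=2^l\omega$, and split $\psi=\sum_{l\ge0}\psi^{(l)}$ according to momentum. The part $\psi^{(0)}$ has $|\epsilon_k-\mu|\le\omega$, and for $l\ge1$ the part $\psi^{(l)}$ has $h_{l-1}<|\epsilon_k-\mu|\le h_l$.

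By Eq. 3 the $l$-th shell has area at most $Ch_lL$. Thus Eq. 19 gives $\langle\|\psi^{(l)}\|_2^2\rangle\lesssim L/h_l$. Apply Lemma 1 to each shell and sum the geometric series:

$$
\big[\|\psi\|_4\big]_2\lesssim L^{1/2}\omega^{-1/4}\min\big(1,\omega^{1/32}/|\mu|\big)^{1/4}\lesssim\vartheta^{1/4}L^{3/4}\omega^{-1/4}. \tag{20}
$$

Now $|\nabla G_{00}|=\|\psi\|_4^2$. Equation 10 with $p=1$ therefore gives $[F]_1\lesssim\vartheta^{1/2}\kappa^{1/2}L$. Using $[F]_2\le[F]_1^{1/3}[F]_4^{2/3}$ in Eq. 18, we find

$$
d/\omega\lesssim\kappa\,\vartheta^{1/6}. \tag{21}
$$

By Eq. 16 it follows that $|\Sigma-wg_0(z+\Sigma)|\lesssim\omega\kappa\vartheta^{1/6}$.

It remains to compare $g_0(z+\Sigma)$ with $g_0(\mu+i\delta^2)$. Integrate the bound on $g_0'$ in Eq. 4, first vertically and then horizontally. In the inner region $\omega/\delta^2=L/(12\kappa)$, so the difference is at most

$$
C\big(1+|\ln(\omega/\delta^2)|\big)\le C\kappa^{-1/2}\ln L .
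$$

In the outer region the difference is $\lesssim\delta^{1/4}/|\mu|\le\vartheta$. Multiplying by $w=\omega\kappa/L$, we obtain in both regions

$$
|\mathrm{Im}\,\Sigma-\Gamma|\lesssim\omega\,\kappa^{1/2}\vartheta^{1/6}. \tag{22}
$$

### E. Vertex corrections

Let $W=GvG^\dagger$, which is Hermitian, and put $\phi_j=W_{0j}$ and $b=W_{00}$. Differentiation gives

$$
\partial_0\phi_j=-G_{00}\phi_j-b\psi_j^*,\qquad\partial_0^2\phi_j=2G_{00}^2\phi_j+4b\,(\mathrm{Re}\,G_{00})\,\psi_j^* .
$$

Average row $0$ of $(\hat h-z)W=vG^\dagger$ using Eq. 9, and solve for the translation invariant operator $\langle W\rangle$. With $u'=b(w-4\tau\,\mathrm{Re}\,G_{00})$, this gives the exact relation

$$
K=\int_kv_k^2M\bar G^*+\sum_j\big\langle(u-\Sigma)\phi_j\big\rangle(vM)_{j0}+\sum_j\big\langle u'\psi_j^*\big\rangle(vM)_{j0}. \tag{23}
$$

We estimate the three terms using Eq. 19 and the bounded weighted densities of states of Section II.

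- By Eq. 15, replacing $\bar G$ by $M$ in the first term costs $\lesssim d\int_kv_k^2|M|^3\lesssim d/\omega^2$.
- We have $\|\phi\|_2\le\|v\psi\|_2/\omega$ and $\langle\|v\psi\|_2^2\rangle=\int_kv_k^2y^2\lesssim1/\omega$. By the Cauchy–Schwarz inequality the second term is $\lesssim d/\omega^2$.
- By Parseval's identity the third term is at most $[u']_2\int_k|v_kM|\,y\lesssim[u']_2/\omega$.

Therefore

$$
\Big|K-\int_kv_k^2|M|^2\Big|\lesssim\frac1\omega\Big(\frac d\omega+[u']_2\Big). \tag{24}
$$

To bound $u'$, note that inversion $j\to-j$ reverses $v$ and preserves the distribution of $V$. Hence $\langle b\rangle=0$. This is where the odd parity of the pairing enters. Moreover $\partial_jb=-2\,\mathrm{Re}(\psi_j\phi_j^*)$, so that $|\nabla b|\le2\|\psi\|_4\|\phi\|_4$.

Equation 7 gives $|W_{0j}|^2\le4Y_0Y_j/\omega^2$ and $\|\phi\|_2^2\le4Y_0/\omega^3$. With $2Y_0Y_j\le Y_0^2+Y_j^2$ and Eq. 8, these yield

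$$
\langle\|\phi\|_4^4\rangle\le4\omega^{-2}\langle Y_0^2\|\phi\|_2^2\rangle\le16\,\omega^{-5}\langle Y_0^3\rangle\lesssim L^3\omega^{-5}.
$$

Equations 10 and 20 now give $w[b]_1\lesssim\kappa^{3/2}\vartheta^{1/4}$. Also $|b|\le2Y_0/\omega$, so $w[b]_4\lesssim\kappa$. Interpolating as before,

$$
[u']_2\le w[b]_2+4\delta^3[b]_4[G_{00}]_4\lesssim\kappa\,\vartheta^{1/12}. \tag{25}
$$

Since $|\Phi(E)-\Phi(\mu)|\le C\min(1,|E-\mu|)$, the main term is

$$
\int_kv_k^2|M|^2=\int\frac{\Phi(E)\,dE}{|E-z-\Sigma|^2}=\frac{\pi\Phi(\mu)}{\omega+\mathrm{Im}\,\Sigma}+O\Big(L+\frac{|\Sigma|}\omega\Big).
$$

Combining this with Eqs. 21, 22, 24 and 25, the left side of Eq. 11 is

$$
\lesssim\kappa^{1/2}\vartheta^{1/12}/\omega+L .
$$

In the inner region $\kappa\le C\Gamma/\omega$. In the outer region $\kappa\le CL\Gamma/\omega$, and $\vartheta^{1/12}$ absorbs every power of $L$. In both regions $L^C\le C'\omega^{-1/2}$. This proves Eq. 11.

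Finally, commutation with the position operator acts as $\partial/\partial k_x$ on translation invariant operators and annihilates $V$. Hence $\langle GvG\rangle$ has symbol $-\partial\bar G/\partial k_x$, and

$$
\big|\langle(vGvG)_{00}\rangle\big|=\Big|\int_k2\cos k_x\,\bar G(k)\Big|\le2\int_ky\lesssim L^2 .
$$

This proves Eq. 12 and completes the proof of Theorem 1. $\blacksquare$

## IV. Critical Temperature and Residual Resistivity

To first order in a pairing potential proportional to $v$, the anomalous Green's function is proportional to $GvG^\dagger$. Averaging it and projecting on $\sin k_x$ gives the linearised gap equation

$$
1=|U|\chi(T),\qquad\chi(T)=T\sum_{n\ge0}K(\omega_n),\qquad\omega_n=(2n+1)\pi T . \tag{26}
$$

This is Eq. 7 of Ref. [3], with the exact average in place of the CPA. We define $T_C$ as the supremum of the temperatures at which $|U|\chi(T)\ge1$, and as zero if there are none.

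For the clean system, with $\xi=E-\mu$,

$$
\chi_0(T)=\int\Phi(E)\,\frac{\tanh(\xi/2T)}{4\xi}\,dE=\frac{\Phi(\mu)}2\ln\frac{\Lambda(\mu)}T+O(T). \tag{27}
$$

Because $\Phi$ is Lipschitz, the error is uniform for $|\mu|\le3$, and $\Lambda(\mu)$ is continuous and positive. The function $\chi_0$ is strictly decreasing, and the clean critical temperature is

$$
T_{C0}=\Lambda(\mu)\,e^{-2/(|U|\Phi(\mu))}\,(1+o(1)).
$$

Let $\Psi$ be the digamma function, and put

$$
\mathcal A(s,x)=\ln s+\Psi\Big(\frac12+\frac x{2\pi s}\Big)-\Psi\Big(\frac12\Big). \tag{28}
$$

This increases strictly with $s$, because $\Psi'(\tfrac12+r)<1/r$. As $s\to0$ it tends to $\ln(x/x_c)$, where $x_c=\pi/(2e^\gamma)$ and $\gamma$ is Euler's constant. The Abrikosov–Gorkov function $f(x)$ is the root $s$ of $\mathcal A(s,x)=0$ for $x<x_c$, and is zero for $x\ge x_c$. It is continuous and nonincreasing, with $f(0)=1$.

For the resistivity we use the exactly averaged Kubo–Greenwood formula, with level broadening $a\Gamma$ and interlayer distance $c_\perp$:

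$$
\frac1{\rho_a}=\frac{2e^2}{\pi\hbar c_\perp}\big\langle(v\,\mathrm{Im}G\;v\,\mathrm{Im}G)_{00}\big\rangle,\qquad G=G(\mu+ia\Gamma). \tag{29}
$$

The broadening cuts off two dimensional localisation [13], which is not part of the residual resistivity of a metal.

**Theorem 2.** *(a) For fixed $a>0$ and $\delta\to0$, uniformly in $|\mu|\le3$,*

$$
\rho_a=(1+a)\,\rho\,\big(1+O(L^{-1/12})\big),\qquad\rho=\frac{\hbar c_\perp\Gamma}{e^2\,\Phi(\mu)} . \tag{30}
$$

*Thus $\rho$ is the residual resistivity, extrapolated to zero broadening. At $n=1$,*

$$
\rho\simeq\frac{\pi}{48}\,\frac{\hbar c_\perp}{e^2}\,\delta^2\ln\frac1\delta .
$$

*(b) Fix $X>0$. As $U\to0$, uniformly over $|\mu|\le3$ and all $\delta$ with $\Gamma\le XT_{C0}$,*

$$
\frac{T_C}{T_{C0}}=f\Big(\frac\Gamma{T_{C0}}\Big)+o(1)=f\Big(\frac{e^2\,\Phi(\mu)\,\rho}{\hbar c_\perp T_{C0}}\Big)+o(1). \tag{31}
$$

*Proof.* The average in Eq. 29 equals $\frac12K-\frac12\mathrm{Re}\langle(vGvG)_{00}\rangle$. Part (a) therefore follows from Theorem 1.

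For (b), fix $a>0$ and let $T\ge a\Gamma$. The clean kernel is $K_0(\omega)=\pi\Phi(\mu)/\omega+O(\ln(e+1/\omega))$. We compare $K-K_0$ with

$$
\pi\Phi(\mu)\Big(\frac1{\omega+\Gamma}-\frac1\omega\Big).
$$

By Eq. 11, the frequencies $\omega_n\le\delta^{1/4}$ contribute to $\chi-\chi_0$ an error of at most

$$
CL^{-1/12}(\Gamma/T)^{1/2}+C\delta^{1/8}.
$$

At higher frequencies the resolvent identity gives $|K-K_0|\le4\delta/\omega^3$, and the comparison function is $O(\Gamma/\omega^2)$. These frequencies contribute $O(\delta^{1/2})$. Summing the comparison function, we find, uniformly for $T\ge a\Gamma$,

$$
\chi(T)=\chi_0(T)-\frac{\Phi(\mu)}2\Big[\Psi\Big(\frac12+\frac\Gamma{2\pi T}\Big)-\Psi\Big(\frac12\Big)\Big]+O(L^{-1/12}). \tag{32}
$$

As $U\to0$ we have $T_{C0}\to0$, and so $\delta\to0$. Put $s=T/T_{C0}$ and $x=\Gamma/T_{C0}$. Fix $s_0\in(0,1)$ and take $a=s_0/X$. Equations 27 and 32 give

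$$
\frac2{\Phi(\mu)}\Big(\chi(T)-\frac1{|U|}\Big)=-\mathcal A(s,x)+o(1),\qquad s_0\le s\le2 .
$$

For $s\ge2$ the left side is at most $-\ln2+o(1)$, because $\chi_0$ decreases.

Now take any sequence of parameters along which $U\to0$ and $x\to x_\infty\in[0,X]$. Given $s_1>f(x_\infty)$, we eventually have $|U|\chi<1$ for all $s\ge s_1$. Given $0<s_1<f(x_\infty)$, we eventually have $|U|\chi>1$ at $s=s_1$. Hence $T_C/T_{C0}\to f(x_\infty)$. Compactness of $[0,X]$ and continuity of $f$ give the stated uniformity. $\blacksquare$

Uniformity in $\mu$ allows us to vary the doping at fixed disorder. Let $T_*$ be the clean critical temperature at $n=1$, and put

$$
\lambda=\ln\frac1{T_*}\simeq\frac{\pi^2}{2|U|},\qquad\mu_1=\frac1{\sqrt\lambda\,\ln\lambda}.
$$

**Theorem 3.** *Fix $x>0$, and choose $\delta$ so that $\Gamma=xT_*$ at $\mu=0$. As $U\to0$, uniformly for $|\mu|\le\mu_1$,*

$$
\frac{T_C(\mu)}{T_*}=f\Big(x\,\min\Big\{1,\frac{\ln(1/|\mu|)}\lambda\Big\}\Big)+o(1). \tag{33}
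$$

*In particular, for $x\ge x_c$ we have $T_C(0)/T_*\to0$, while the same disorder leaves $T_C(\pm\mu_1)/T_*\to1$.*

*Proof.* By Eqs. 6 and 27, throughout this window

$$
\ln\frac{T_{C0}(\mu)}{T_*}=O\big(\lambda\mu_1^2\ln(1/\mu_1)\big)+o(1)=o(1).
$$

The choice of $\delta$ implies $\ln(1/\delta^2)=\lambda+O(\ln\lambda)$. Equation 5 then gives

$$
\Gamma(\mu)/T_*=x\min\{1,\ln(1/|\mu|)/\lambda\}+o(1).
$$

Equation 33 now follows from Theorem 2(b). $\blacksquare$

Equations 5 and 31 also give the disorder that reduces $T_C$ by a prescribed factor $f(x)\in(0,1)$:

$$
\delta^2\simeq\frac{24\pi xT_*}{\lambda}\quad(\mu=0),\qquad\qquad\delta^2\simeq\frac{48\pi xT_*}{\ln\lambda}\quad(\mu=\pm\mu_1).
$$

A detuning that asymptotically costs nothing in the clean system thus increases the tolerated variance by the unbounded factor $2\lambda/\ln\lambda$.

## V. Remarks and Conclusions

With all crossed diagrams and vertex corrections included, the weak coupling relation between $T_C$ and $\rho$ is a single curve for all $|\mu|\le3t$. The upturn found at $n=1$ in the finite coupling CPA calculation of Ref. [3] leaves no trace on this limiting curve. The singularity appears instead in the dependence of $\rho$ on $\delta$.

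This also makes the doping proposal of Ref. [3] precise. Moving towards the band centre increases $\Phi(\mu)$ and hence $T_{C0}$, but the last step onto the singularity is harmful. The p-wave form factor vanishes at the saddle points, so the states there add a logarithm to the scattering rate and none to the pairing strength. Equation 33 gives the exact limiting form of the rapid degradation noticed in Ref. [5].

The results have the following limits.

- They concern the p-wave mean field equation with an averaged order parameter and nearest neighbour hopping. Competing channels and locally ordered rare regions are not included.
- For $\Gamma/T_{C0}$ between $x_c$ and any fixed bound, we prove $T_C=o(T_{C0})$, not that $T_C$ is exactly zero.
- The proved convergence is logarithmically slow, so it gives no numerical accuracy at the coupling fitted in Ref. [3].
- Away from the singularity, Ref. [10] reaches smaller broadenings than Theorem 1 does.

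Finally, NMR measurements [14] now speak against the triplet state originally proposed for Sr$_2$RuO$_4$. Our conclusions are therefore statements about the model of Ref. [3], and do not identify the order parameter of that compound.
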